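\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Sharp bounds for monochromatic replicas of binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(d,k)$ be the least $N$ such that every $k$-coloring of the vertices of the complete binary tree with $N$ levels contains a monochromatic, level-preserving replica of the complete binary tree with $d$ levels. Pach, Solymosi, and Tardos proved that $N(d,k)=\Theta(dk\log k)$. We determine $N(d,k)$ up to an additive error $o(dk)$ as $k\to\infty$, uniformly in $d$. In particular, $N(d,k)=(d-1)k(\log k+\log\log k+O(1))$. For fixed $d$, the bounded term oscillates periodically in $\log(k\log k)$. If $d$ also tends to infinity, it converges to $\log e$. The lower bound comes from an adaptive version of random split, and the upper bound from a weighted count of signatures along one branch.
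\end{abstract}

\section{Introduction}

The theorems of van der Waerden and Szemer\'edi find long arithmetic progressions in a color class, and in any dense subset, of a long interval. Furstenberg and Weiss \cite{FW} showed by ergodic methods that both theorems have analogues for binary trees. Pach, Solymosi, and Tardos \cite{PST} later divided the problem into two steps: find a copy of a deep tree on an arbitrary set of levels, and then apply Szemer\'edi's theorem to this set. The present note is about the exact cost of the first step.

Let $T_n$ be the binary tree whose vertices are the $0$--$1$ strings of length less than $n$. The {\em level} of a vertex is its length. A {\em replica} of $T_d$ is the image of a map $V(T_d)\to V(T_n)$ that sends vertices of equal level to vertices of equal level, and sends the two children of any vertex to descendants of different children of its image. (Every vertex counts as its own descendant.) The set of levels met by a replica is its {\em signature}. The {\em weight} of $H\subseteq V(T_n)$ is $w(H)=\sum_{v\in H}2^{-{\rm level}(v)}$. Let $N(d,k)$ be the least $n$ for which every $k$-coloring of $V(T_n)$ has a monochromatic replica of $T_d$. We write $\log$ for the binary logarithm.

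\head{Theorem A.} \cite{PST} {\em If $H\subseteq V(T_n)$ contains no replica of $T_d$, then $2^{w(H)}\le\sum_{i<d}\binom ni$.}

\head{Theorem B.} \cite{PST} {\em For $d,k\ge2$, we have $\frac16dk\log k<N(d,k)\le5dk\log k+1$.}

\medskip

The theory has since been extended to products of trees; see Dodos, Kanellopoulos, and Tyros \cite{DKT} and Fish and Skinner \cite{FS}. Walker \cite{W} proved a sharp counterpart of Theorem A for sets of leaves. We know of no improvement on the lower bound in Theorem B, or on the upper bound that follows from Theorem A.

Our answer involves the following function. For an integer $r\ge1$ and a real $x$, let
$$F_r(x)=\inf\left\{\E\,\Theta\ :\ \E\,2^{-\lfloor\Theta\rfloor}\le2^{1-x}\right\},$$
where $\Theta$ ranges over all sums of $r$ independent, identically distributed real random variables with finitely many values. By Lemma 3 below, $F_r(x)=x-1+\psi_r(x)$, where $\psi_r$ is a continuous function of period $1$ with $0\le\psi_r<0.18$.

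\head{Theorem 1.} {\em Put $r=d-1$ and $x=r\log(rk\log k)-\log r!$. As $k\to\infty$, we have, uniformly for $d\ge2$,
$$N(d,k)=k\,F_r(x)+o(dk).$$
In particular:

(i) $N(d,k)=(d-1)k\,(\log k+\log\log k+O(1))$ for all $d,k\ge2$;

(ii) $N(2,k)=k\,\big(\lfloor x\rfloor+1-2^{1-(x-\lfloor x\rfloor)}+o(1)\big)$, where $x=\log(k\log k)$;

(iii) $N(d,k)=(d-1)k\,(\log k+\log\log k+\log e+o(1))$ if both $d$ and $k$ tend to infinity.}

\medskip

For fixed $d$, Theorem A yields $N(d,k)\le k(x+o(1))$, which exceeds the truth by at least $(0.82-o(1))k$. Thus both bounds have to be improved. We do this in the following form.

\head{Theorem 2.} {\em Fix $r\ge1$ and $0<\varepsilon<1$. Let $n$ be sufficiently large, and put $x=\log\binom nr$.

(i) If $n\ge k(F_r(x)+\varepsilon)$, then every $k$-coloring of $T_n$ has a monochromatic replica of $T_{r+1}$.

(ii) If $n\le k(F_r(x)-\varepsilon)$, then some $k$-coloring of $T_n$ has no monochromatic replica of $T_{r+1}$.}

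\head{Lemma 3.} {\em We have $F_r(x+1)=F_r(x)+1$, and $0\le F_r(x+t)-F_r(x)\le(2\ln2)t$ for $0\le t\le1$. For $0\le f\le1$, the function $\psi_r(x)=F_r(x)-x+1$ satisfies
$$2-2^{1-f}-f\ \le\ \psi_r(f)\ \le\ \min\{(2\ln2-1)f,\ (1-\ln2)(1-f)\}.$$
For $r=1$, the first inequality is an equality.}

\medskip

The function $\psi_1$ is familiar as the redundancy of Huffman codes for equally likely symbols; compare \cite{G}. We end the introduction by deriving Theorem 1.

\head{Proof of Theorem 1.} First fix $r$, and let $n_\pm=\lfloor k(F_r(x)\pm2\varepsilon)\rfloor$. Then $n_\pm\sim rk\log k$, so $\log\binom{n_\pm}r=x+o(1)$. By Lemma 3 and Theorem 2, we get $n_-<N(d,k)\le n_+$ for large $k$.

To obtain uniformity, write $n_r=N(r+1,k)-1$. Color the top $n_r$ levels of a tree with no monochromatic $T_{r+1}$, and every subtree below them, of $n_s$ levels, with no monochromatic $T_{s+1}$. A replica of $T_{r+s+1}$ has $r+1$ levels in the top part or $s+1$ levels in the bottom part. Hence
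\begin{equation}\label{super}
n_{r+s}\ge n_r+n_s.
\end{equation}
Given $\varepsilon>0$, Stirling's formula provides an $R$ such that $|F_r(x)/r-\log(ek\log k)|<\varepsilon$ for all $r\ge R$ and all $k$. Every $r\ge R$ is a sum of integers from $[R,2R)$. So (\ref{super}) and the case of fixed $r$ give $n_r/(rk)\ge\log(ek\log k)-2\varepsilon$ for all $r\ge R$, once $k$ is large. On the other hand, Theorem A, applied to the heaviest color class, gives $2^{n_r/k}\le(en_r/r)^r$. Thus $y=n_r/(rk)$ satisfies $y\le\log(eky)$, whence $y\le\log(ek\log k)+o(1)$, uniformly in $r$.

This proves the main formula and (iii). Part (ii) follows from Lemma 3. Part (i) follows for large $k$, and for bounded $k$ it is contained in Theorem B. $\Box$

\section{Proof of Theorem 2(i)}

From now on $r$ is fixed, $F=F_r$, and $\lambda=\log n$. Implicit constants may depend on $r$ and $\varepsilon$. We start with the properties of $F$.

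\head{Proof of Lemma 3.} Adding $1/r$ to every summand of $\Theta$ proves the first identity, and monotonicity is clear. Next, add to every summand an independent $0$--$1$ variable with mean $p=2(1-2^{-t/r})\le(2\ln2)t/r$. This multiplies $\E\,2^{-\lfloor\Theta\rfloor}$ by $(1-p/2)^r=2^{-t}$ and adds $rp$ to $\E\,\Theta$. So $F(x+t)\le F(x)+(2\ln2)t$.

The constant $\Theta=-1$ shows that $F(0)\le-1$, and hence $F(f)\le-1+(2\ln2)f$. Now let the summands be $-1$ with probability $p=2^{(1-f)/r}-1$ and $0$ otherwise. Then $\E\,2^{-\Theta}=2^{1-f}$, so $F(f)\le-rp\le-(1-f)\ln2$. This proves the upper bounds.

Finally, $m\ge1-2^{-m}$ for every integer $m$. Taking $m=\lfloor\Theta\rfloor$ gives $F(f)\ge1-2^{1-f}$. For $r=1$, the last example attains this value. $\Box$

\medskip

For a fixed color, let $S(v)$ be the family of signatures of replicas of that color in the subtree rooted at $v$, including the empty signature. Let $v$ be on level $t$, with children $v0$ and $v1$. We use the observation behind Theorem A: $S(v)$ contains $S(v0)\cup S(v1)$, and if $v$ has the given color, then $S(v)$ also contains $\{t\}\cup\sigma$ for every $\sigma\in S(v0)\cap S(v1)$. For strings $v$ of length $n$, we put $S(v)=\{\emptyset\}$.

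\head{Proof of Theorem 2(i).} Suppose that there are counterexamples with $n\to\infty$. We may assume that the fractional part of $x$ tends to some $f\in[0,1]$. Put $J=\lfloor x\rfloor=r\lambda+O(1)$ and $\delta=\varepsilon/4$. By Lemma 3, we can fix a sum $\Theta$ with
$$\E\,2^{-\lfloor\Theta\rfloor}\le2^{1-f-\delta},\qquad\E\,\Theta\le F(f)+3\delta.$$
Its summands are distributed as $\varphi(U)$, where $U$ is uniform in $[0,1]$ and $\varphi$ is a nonincreasing, right-continuous step function. Give level $t$ the {\em price} $\theta(t)=\varphi(t/n)+J/r$, for $0\le t\le n$.

We construct a branch $v_0,v_1,\ldots,v_n$. Consider a color $c$. Let $u_t$ be the number of vertices of color $c$ among $v_0,\ldots,v_{t-1}$. For $1\le i\le r$, let $s_i=s_i(c)$ be the level of the $\lceil i\lambda-\sqrt\lambda\rceil$-th vertex of color $c$ on the branch, or $n$ if there is no such vertex. For a set $\sigma$ of at most $r$ levels, define
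$$\omega_t(\sigma)=2^{-\lfloor\pi\rfloor},\qquad\mbox{where}\quad\pi=\sum_{l\in\sigma}\theta(l)+\sum_{i=1}^{r-|\sigma|}\theta(\min(s_i,t)).$$
This number is known when we arrive at $v_t$, and it is $O(n^{-r})$. Extend $\omega_t$ additively to families of sets. If $v_t$ has color $c$, let $v_{t+1}$ be a child of $v_t$ with the smaller value of $\omega_t(S(v_{t+1}))$.

For each color, we follow the potential $\Phi_t=2^{u_t}\omega_t(S(v_t))$. All signatures have at most $r$ elements, and those with fewer elements contribute $O(1/n)$ to $\Phi_0$. Therefore,
$$\Phi_0\le\binom nr2^{-J}\,\E\,2^{-\lfloor\Theta\rfloor}+o(1)\le2^{1-\delta}+o(1).$$

Since $\theta$ is nonincreasing, $\omega_t(\{t\}\cup\sigma)\ge\omega_t(\sigma)$ whenever $t\notin\sigma$ and $|\sigma|<r$. So if $v_t$ has color $c$, then $\omega_t(S(v_t))\ge\omega_t(S(v_t0))+\omega_t(S(v_t1))$. If it has another color, we simply use $S(v_{t+1})\subseteq S(v_t)$. In both cases,
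$$2^{u_{t+1}}\omega_t(S(v_{t+1}))\le\Phi_t.$$
The functions $\omega_t$ and $\omega_{t+1}$ can differ only for the $O(1)$ values of $t$ with $\theta(t+1)\ne\theta(t)$, and only if some $s_i$ exceeds $t$. Take the least such $i$. Only the $O(n^{r-i})$ sets with $|\sigma|\le r-i$ are affected, and $u_{t+1}<i\lambda-\sqrt\lambda$. Thus $\Phi_{t+1}\le\Phi_t+O(2^{-\sqrt\lambda})$ for these $t$, and $\Phi_{t+1}\le\Phi_t$ for all others.

It follows that $\Phi_n<2$. As $S(v_n)=\{\emptyset\}$ and $u_n$ is an integer, this gives
\begin{equation}\label{uses}
u_n\le\sum_{i=1}^r\theta(s_i)\le r\lambda+O(1).
\end{equation}

It remains to locate the levels $s_i(c)$. Let $t\le n$. If exactly $j$ of the numbers $s_i(c)$ are at least $t$, then $u_t\ge(r-j)\lambda-\sqrt\lambda$, so $u_n-u_t\le j\lambda+2\sqrt\lambda$. Summing over all colors, we obtain
$$n-t\le\lambda\cdot\#\{(c,i):s_i(c)\ge t\}+2k\sqrt\lambda.$$
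Since $n\ge k(r\lambda-O(1))$, a proportion of at least $1-t/n-o(1)$ of the $rk$ pairs $(c,i)$ satisfy $s_i(c)\ge t$. Apply this at each jump of the nonincreasing function $\varphi$. We find that the average of $\varphi(s_i(c)/n)$ is at most $\E\,\varphi(U)+o(1)$. Now sum (\ref{uses}) over all colors:
$$n\le k(J+\E\,\Theta+o(1))\le k(F(x)+3\varepsilon/4+o(1)).$$
This is a contradiction. $\Box$

\section{Splitting and balancing}

We describe a coloring as a rule for coloring an unknown branch: we color the current vertex, and then an adversary moves to one of its children. A deterministic rule of this kind colors the whole tree.

Our rules use {\em tokens}. A token has a color and is issued at some vertex. From there on it {\em owns} a set of levels, which can only shrink along a branch. To {\em play} the token at $v$ is to give $v$ its color. This is permitted only if the token owns the level of $v$, and we must then make the sets it owns at $v0$ and at $v1$ disjoint. Consequently:

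\begin{quote}
$(*)$ A token played at $v$ is never played on the same level below both children of $v$.
\end{quote}

The {\em state} of a token is the string of moves that the adversary made immediately after its plays. A {\em plan} assigns pairwise disjoint sets of levels to the possible states. A token following a plan is played only on levels assigned to its current state, and it owns the levels assigned to the extensions of that state, the state itself included.

For example, let $Q$ be a binary tree with at most $m$ inner nodes, each having two children. Given an interval of $m$ levels, assign one level to each inner node, in order of increasing depth, and play the token whenever the plan allows. We say that the token {\em runs through} $Q$. The adversary selects a leaf of $Q$, and the number of plays is the depth of that leaf.

We need four lemmas. The first is a variant of the random split algorithm of \cite{PST}, in which tokens that lag behind get better odds.

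\head{Lemma 4.} {\em Consider an interval of $m$ levels and a finite set of tokens, at most $r$ of each color. Each token may be played at most $D$ times. On reaching a level, the adversary may declare it occupied, and then none of these tokens can be played there. There is a rule under which tokens of the same color own disjoint sets of levels from the outset, and we always have
$$\Delta Z\le3r2^Dm.$$
Here $\Delta$ is the total number of plays by which the tokens fall short of $D$ at the end, and $Z$ is the number of unoccupied levels on which no token was played.}

\head{Proof.} Independently for every color and every level, assign the level to at most one pair $(\tau,\nu)$, where $\tau$ is a token of that color and $\nu$ is a string of length less than $D$. Choose $(\tau,\nu)$ with probability $(D-|\nu|)/(r2^{D+1})$. This is possible because $\sum_{s\ge1}s2^{-s}=2$. We obtain a plan for every token. On each unoccupied level, play the first token whose plan allows it, if there is one.

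The {\em record} of a game says for each level whether it was occupied, left unused, used with next move $0$, or used with next move $1$. There are at most $4^m$ records, and each determines $\Delta$ and $Z$. Fix a record. This record and the random choices for the earlier levels determine the states of the tokens at a given level, and their total shortfall there is at least $\Delta$. So the conditional probability that no token can be played there is at most $\exp(-\Delta/(r2^{D+1}))$. Hence a record with $\Delta Z>3r2^Dm$ can occur with probability less than $e^{-3m/2}<4^{-m}$. For some choice of the plans, no such record can occur. $\Box$

\medskip

Next we keep the adversary from steering too many tokens to the same place. For the moment, a {\em block} is just an element of an abstract set.

\head{Lemma 5.} {\em Let $q=2^a\le2^D$. Each of finitely many tokens holds a set of $2^D(1+1/q)$ blocks, and $W$ ordered pairs of distinct tokens hold intersecting sets. The tokens are played in an arbitrary order, at most $D$ times each. At each play we offer two disjoint subsets of the set held by the token, and the adversary decides which one it keeps. We can ensure that every token played $D$ times holds exactly one block, and that at most $2q^22^{-D}W$ ordered pairs of distinct such tokens hold the same block.}

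\head{Proof.} Start by discarding one block from every set. A token $\tau$ played $j$ times has {\em rank} $i(\tau)=\max(D-a-j,0)$. As long as $j\le D-a$, its set $A_\tau$ will have $2^{i(\tau)}(q+1)-1$ elements. We keep
$$\Psi=\sum_{\tau\ne\tau'}2^{-i(\tau)-i(\tau')}|A_\tau\cap A_{\tau'}|$$
from increasing.

When a token $\tau$ of positive rank is played, give each block $b\in A_\tau$ the load $\sum2^{-i(\tau')}$, summed over all $\tau'\ne\tau$ with $b\in A_{\tau'}$. List these blocks by decreasing load, discard the first, and deal the others alternately into two piles. Each pile carries at most half of the original load, which makes up for the doubling of $2^{-i(\tau)}$. On reaching rank $0$, a token holds $q$ blocks. In its last $a$ plays we halve its set arbitrarily.

Initially $\Psi\le W4^{a-D}2^{D+1}$, and at the end each pair to be counted contributes $1$ to $\Psi$. $\Box$

\medskip

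A small number of tokens can share an interval almost without loss.

\head{Lemma 6.} {\em Let $P=2^p$. If at most $G$ tokens own an interval of $(P+2G)P$ levels, then each of them can be played $2p$ times in this interval.}

\head{Proof.} Cut the interval into $P+2G$ bins of $P$ levels. At the start of the $i$-th bin, choose $P$ of the last $P+G$ bins that have not been claimed by the first $i-1$ tokens. Attach them to the leaves of a complete binary tree with $P$ leaves. The $i$-th token runs through this tree in the $i$-th bin. Of the later bins, it retains only those attached to leaves that it can still reach. It claims the bin of the selected leaf, and later runs through another such tree there. $\Box$

\medskip

The function $F$ enters through the last lemma. The quadratic potential in its proof is that of Blackwell's approachability theorem \cite{B}.

\head{Lemma 7.} {\em Let $M$ be sufficiently large, let $q\ge1$, and put
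$$x_0=\log\frac{(M-r+1)^r}{r!},\qquad z=\Big(1-\frac{r+1}M\Big)F(x_0).$$
In each of $\kappa$ rounds, we present a binary tree in which every inner node has two children and the leaves are labeled by distinct $r$-subsets of $\{1,\ldots,M\}$. The adversary selects a leaf. We can ensure that the depths of the selected leaves add up to at least $\kappa(z-r/(2q))$, and that each element belongs to at most $r\kappa/M+\sqrt{r\kappa+2q\kappa M^r}$ selected sets.}

\head{Proof.} We claim that for any reals $\theta_1,\ldots,\theta_M$ with average $z/r$, there is such a tree in which every leaf $I$ has depth at least $\theta(I)=\sum_{i\in I}\theta_i$.

Assume that $\theta_1\le\cdots\le\theta_M$. If $\theta_1+\cdots+\theta_r\le0$, a single leaf will do. Otherwise, let $\mu$ be the average of $\theta_r,\ldots,\theta_M$. Then $\theta_1+\cdots+\theta_{r-1}\ge-\theta_r\ge-\mu$, so $Mz/r\ge(M-r)\mu$, and hence $r\mu<F(x_0)$. Let $\Theta$ be the sum of $r$ independent uniform samples from $\theta_r,\ldots,\theta_M$. By the definition of $F$, we have $\E\,2^{-\lfloor\Theta\rfloor}>2^{1-x_0}$.

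The map sending $i_1\le\cdots\le i_r$ to $\{i_1-(r-1),\,i_2-(r-2),\ldots,i_r\}$ takes multisets in $\{r,\ldots,M\}$ injectively to $r$-subsets of $\{1,\ldots,M\}$. It does not increase the sum of the $\theta_i$. Therefore, the positive integers $u(I)=\lfloor\theta(I)\rfloor+1$ satisfy
$$\sum_I2^{-u(I)}\ge\frac{(M-r+1)^r}{r!}\,\E\,2^{-\lfloor\Theta\rfloor-1}>1.$$
If we add the terms in decreasing order, some partial sum is exactly $1$. By Kraft's criterion for prefix codes, the corresponding numbers $u(I)$ are the leaf depths of a tree of the required kind. This proves the claim.

Now let $y_i$ be the number of sets selected so far that contain $i$, minus the average of these $M$ numbers. In each round, use the claim with $\theta_i=z/r+y_i/q$. Selecting $I$ increases $Y=\sum y_i^2$ by at most $2\sum_{i\in I}y_i+r$. At the end, the sum of the depths is therefore at least $\kappa z+(Y-r\kappa)/(2q)$. This gives the first assertion. Every depth is less than $M^r$, so we also get $Y\le r\kappa+2q\kappa M^r$, which gives the second. $\Box$

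\section{The coloring---Proof of Theorem 2(ii)}

We may assume that $k=\lceil n/(F(x)-\varepsilon)\rceil$, so that $n=rk\lambda+O(k)$. The aim is to make the average color appear $F(x)-o(1)$ times, on every branch. A typical color will first choose $r$ long segments of levels. In each of them it will be narrowed down to one short block, where it makes its last appearances.

\head{Parameters.} Let $q$ be the largest power of $2$ not exceeding $\lambda^{1/(11r)}$. Let $P=2^p$ be the smallest power of $2$ with $P^2\ge q^3\lambda$, and put $G=P/q$ and $K=q+2$. Note that $p=O(\log\lambda)$.

A {\em block} consists of $(P+2G)P$ consecutive levels. A {\em cell} consists of $2^D/q$ consecutive blocks; let $\ell$ be its number of levels. A {\em segment} consists of $K$ consecutive cells, so it has
$$L=K\ell=(1+2/q)^2\,2^{D+2p}$$
levels. Choose the integer $D$ so that $q\le n/L<2q$, and put $M=\lfloor n/L\rfloor-2$. Then $\log q\le D\le\lambda$.

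The first $L$ levels form the {\em opening}. They are followed by cells $C_0,C_1,\ldots,C_{(M+1)K-1}$. For $0\le\alpha<MK$, let $I_\alpha$ be the segment starting with $C_\alpha$. Its {\em type} is $\alpha\bmod K$. There are $M$ segments of each type, and they are pairwise disjoint.

We use $\kappa=\lfloor(1-5/q)k/K\rfloor$ {\em main} colors for each type, $k_1=K\kappa$ in all. We also set aside $k_3=\lfloor k/\lambda^2\rfloor$ {\em emergency} colors. The remaining $k_2=O(k/q)$ colors are {\em reserve} colors.

\head{The rule.}
\begin{enumerate}
\item Every main color receives one token and its own interval of $M^r$ levels in the opening. There is enough room, since $kM^r\le L$. The $\kappa$ colors of each type play the $\kappa$ rounds of Lemma 7, their tokens running through the trees presented. In this way, every main color selects $r$ segments of its type.

\item On level $L$, every main color receives one new token for each segment it selected. A token for $I_\alpha$ owns $I_\alpha$, and it holds the $2^D(1+1/q)$ blocks of $I_\alpha\setminus C_\alpha$. In the cell $C_\alpha$, we play the tokens for $I_\alpha$ according to Lemma 4, treating the levels used in Step 3 as occupied. At each of these plays we divide the blocks of the token according to Lemma 5, applied to the tokens of all segments together. Outside $C_\alpha$, the token owns just the blocks that it holds. Tokens played fewer than $D$ times in $C_\alpha$ are abandoned.

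\item When we reach a block, all tokens that hold it have completed Step 2. If there are at most $G$ of them, we play each $2p$ more times by Lemma 6. Otherwise, we abandon them.

\item Every reserve color receives $r$ tokens at the root. We play them according to Lemma 4 on the interval of all $n$ levels, with $D'=\lfloor\lambda-6\log\lambda\rfloor$ in place of $D$. The levels used by main colors are treated as occupied.

\item The $i$-th vertex of the branch that is left over receives the $i$-th emergency color. We temporarily allow more than $k_3$ of these.
\end{enumerate}

Theorem 2(ii) follows from the next two lemmas.

\head{Lemma 8.} {\em This coloring has no monochromatic replica of $T_{r+1}$.}

\head{Proof.} An emergency color appears at most once on a branch. The $r$ tokens of a reserve color own disjoint sets of levels, and by $(*)$ a signature of this color meets each of these sets at most once.

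Suppose that a main color $c$ has a replica of $T_{r+1}$. By $(*)$, its signature has at most one level in the opening, and at most one in each segment of the type of $c$. Along any branch, $c$ appears in at most $r$ of these segments. So the root $v$ of the replica lies in the opening, and the other levels lie in $r$ distinct segments. Follow the replica to its last level through $v0$, and also through $v1$. On both branches, $c$ must have selected exactly these $r$ segments. But the two branches lead to different leaves of the tree presented for $c$ in Step 1, and different leaves have different labels. $\Box$

\head{Lemma 9.} {\em On every branch, at most $k_3$ vertices are left over for Step 5.}

\head{Proof.} Fix a branch. By Lemma 7, each segment has at most $g=r\kappa/M+\sqrt n$ tokens. Since $n<(M+3)K\ell$ and $M\ge q-2$, we have
$$g\lambda\le\Big(1-\frac5q\Big)\Big(1+\frac3M\Big)\Big(1+O\Big(\frac1\lambda\Big)\Big)\ell+\lambda\sqrt n=\Big(1-\frac{2+o(1)}q\Big)\ell.$$

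{\em Losses in Step 2.} In any cell, Step 3 occupies at most $2pKg=o(\ell/q)$ levels, and Step 2 uses at most $gD\le g\lambda$. So $Z\ge\ell/q$ in Lemma 4, and the shortfall in the cell is at most $3rq2^D$. There are $O(q^2)$ cells, and $2^D\le L/P^2\le n/(q^4\lambda)$. Thus the total shortfall is $O(k/q)$. In particular, $O(k/q)$ tokens are abandoned in Step 2.

{\em Losses in Step 3.} A segment meets fewer than $2K$ segments, so $W\le2rkKg$ in Lemma 5. Moreover, $Kg=O(L/\lambda)=O(q^32^D)$. Hence $O(kq^5)$ ordered pairs of tokens end up in a common block. A token abandoned in Step 3 shares its block with at least $G$ others. So the number of these tokens is
$$O(kq^5/G)=O(kq^{9/2}/\sqrt\lambda)=O(k/q).$$

Adding the plays of Step 1, we see that the main colors appear at least
$$k_1\big(z+r(D+2p)\big)-O(k\log\lambda/q)$$
times. Here $z=F(x_0)-O(\log q/q)$. Furthermore, $(M-r+1)2^{D+2p}=(1+O(1/q))n$, so $x_0+r(D+2p)=x+O(1/q)$. As $r(D+2p)$ is an integer, Lemma 3 gives $F(x_0)+r(D+2p)=F(x)+O(1/q)$. Since $\log\lambda=o(q)$, the main colors appear at least $k_1F(x)-o(k)$ times.

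Suppose now that more than $k_3$ vertices are left over. Then $Z>k/\lambda^2$ in Step 4. By Lemma 4, the shortfall of the reserve tokens is at most $3rn^2/(k\lambda^4)=o(k)$. Since $rD'\ge F(x)-O(\log\lambda)$ and $k_2=O(k/q)$, the reserve colors appear at least $k_2F(x)-o(k)$ times. Finally, $k_3F(x)=o(k)$. Therefore, the branch has at least
$$kF(x)-o(k)\ge n+\varepsilon k-o(k)>n$$
vertices, which is impossible. $\Box$

\section{Concluding remarks}

Theorem 2(ii) also shows that Theorem A is nearly exact. For fixed $d$, the heaviest color class contains no replica of $T_d$ and has weight at least $\log\binom n{d-1}-1-o(1)$. Theorem A allows at most $\log\binom n{d-1}+o(1)$.

\smallskip

For $r\ge2$, we have no closed formula for $\psi_r$. We do not know whether the two-valued distributions in the proof of Lemma 3 are optimal.

\smallskip

Theorem 1 does not settle the case of fixed $k$ and $d\to\infty$. By (\ref{super}), the limit $c(k)=\lim_{d\to\infty}N(d,k)/d$ exists, and Theorem 1 gives $c(k)=k(\log(ek\log k)+o(1))$. Theorem A implies that $c(k)\le1/h^{-1}(1/k)$, where $h$ is the binary entropy function on $[0,1/2]$. This bound has the same expansion, so one might expect equality. In fact, equality fails for every $k$.

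\head{Theorem 10.} {\em For $k\ge2$, let $\beta$ be the solution in $(0,\frac1{k+1})$ of
$$-k\beta\log\beta-(1-k\beta)\log(1-k\beta)=1.$$
Then $N(d,k)\le(d-1)/\beta+1$ for all $d\ge2$, and $\beta>h^{-1}(1/k)$.}

\head{Proof.} Given a $k$-coloring of $T_n$, count the tuples $(\sigma_1,\ldots,\sigma_k)$ of {\em pairwise disjoint} sets in which $\sigma_c$ is a signature of color $c$. By induction on $n$, there are at least $2^n$ of them. Indeed, every tuple of either subtree of the root is counted. A tuple of both subtrees yields one more, obtained by adding level $0$ to the set that belongs to the color of the root.

Now put each level, independently, into one of $k$ sets with probability $\beta$ each, and into none with probability $1-k\beta>\beta$. If $n>(d-1)/\beta$ and there is no monochromatic $T_d$, then each of our tuples has total size less than $k\beta n$. Its probability therefore exceeds $\beta^{k\beta n}(1-k\beta)^{(1-k\beta)n}=2^{-n}$, a contradiction.

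The left side of the equation for $\beta$ is the joint entropy of $k$ dependent indicator variables of mean $\beta$. Hence $1<kh(\beta)$. $\Box$

\medskip

For example, $c(2)<8.81$, while $1/h^{-1}(1/2)>9.08$. The exact value of $c(k)$ remains open for every $k\ge2$.

\end{document}
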